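# FAILURE OF FOURIER'S LAW FOR THE STEADY BOLTZMANN EQUATION WITH POLYNOMIAL TAILS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the steady Boltzmann equation between two identical walls as the Knudsen number $\varepsilon$ tends to zero, for cutoff kernels of homogeneity $-3<\gamma<1$. The walls emit a fixed distribution: a Maxwellian plus a small tail of order $|v|^{-k}$, with $k>6$ so that the energy flux is finite. We construct solutions close to local equilibrium for every $\varepsilon$ and determine their hydrodynamic limit. The bounded, uniform temperature predicted by Fourier's law is obtained if and only if $k>7-\gamma$. For $k<7-\gamma$ the temperature grows like an explicit negative power of $\varepsilon$, with a non-constant profile. For $k=7-\gamma$ it grows like a power of $|\log\varepsilon|$. We also solve the corresponding nonlinear Milne problem, and its temperature is unbounded when $k\le 7-\gamma$.

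**Keywords:** steady Boltzmann equation; hydrodynamic limit; Fourier's law; Knudsen layer; polynomial tails; temperature inversion.

**Contents.** 1. Introduction. 2. Main results. 3. The collision operator and two linear problems. 4. A priori estimates uniform in the Knudsen number. 5. Existence and asymptotics: proof of Theorems 2.1, 2.2 and 2.4.

## 1. Introduction

We consider a rarefied gas in a steady state between two parallel walls. With $\varepsilon$ the Knudsen number, its distribution $F=F(x,v)$ solves
$$v_1\partial_xF=\frac1\varepsilon Q(F,F),\qquad x\in(0,1),\ v\in\mathbb R^3. \tag{1.1}$$
The collision operator is $Q(F,F)=Q^+(F,F)-\nu_FF$, where
$$Q^+(f,g)(v)=\int_{\mathbb R^3\times\mathbb S^2}|v-v_*|^\gamma b(\cos\vartheta)f(v')g(v_*')\,d\sigma\,dv_*,\qquad \nu_f=|\cdot|^\gamma*f,$$
$$v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v_*'=v+v_*-v',\qquad \cos\vartheta=\sigma\cdot\frac{v-v_*}{|v-v_*|}.$$

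We assume that
$$-3<\gamma<1,\qquad b\text{ is continuous and positive on }[-1,1]. \tag{1.2}$$
This covers hard, Maxwellian and soft potentials with angular cutoff, except hard spheres. Without loss of generality $b$ is even and $\int_{\mathbb S^2}b\,d\sigma=1$.

Let $\mu(v)=(2\pi)^{-3/2}e^{-|v|^2/2}$. Both walls emit the same distribution $F_{in}=\mu+\delta\phi$:
$$F(0,v)=F_{in}(v)\ \text{ for }v_1>0,\qquad F(1,v)=F_{in}(v)\ \text{ for }v_1<0. \tag{1.3}$$
Here $\delta>0$ is small and independent of $\varepsilon$. The function $\phi\ge0$ is continuous, even in $v_1$ and in $(v_2,v_3)$, and
$$\lim_{|v|\to\infty}|v|^k\phi(v)=1\quad\text{for some }k>6. \tag{1.4}$$
The condition $k>6$ says exactly that the incoming energy flux is finite.

### 1.1. The problem and its motivations

In the classical description of the limit $\varepsilon\to0$, the gas is in local equilibrium away from the walls and its temperature obeys Fourier's law. A Knudsen layer, which solves a half-space (Milne) problem, connects this bulk to each wall. For identical walls the heat flux vanishes. The predicted temperature is then constant and equal to $1+O(\delta)$.

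This description has been justified for data with Gaussian decay. The problem we address is whether it holds for data with polynomial decay, and for which exponents. The difficulty is that a particle of speed $|v|$ has a mean free path of order $\varepsilon|v|^{1-\gamma}$. However small $\varepsilon$ is, some particles travel a macroscopic distance before their first collision.

The same question has long been debated in solar physics. Shoub [25] questioned the local theory of heat conduction for this reason. Scudder [24] proposed that suprathermal tails, filtered by gravity, make the corona hotter than its base. Whether such a temperature inversion survives collisions has been studied by approximate and numerical methods [1, 19, 3].

### 1.2. Existing results

The linearized Milne problem was solved in [4, 12] for hard spheres and in [16] for hard and soft potentials. Nonlinear Knudsen layers were constructed in [27, 15]. The recent work [18] covers all cutoff kernels and all Mach numbers, and [11] also treats zero Mach number. Hydrodynamic limits of steady solutions were proved in [14] for the slab and in [13] for bounded domains. All these works use perturbations of a Maxwellian with Gaussian-type decay, and their layers converge to a Maxwellian at infinity. Large-data solutions in a slab exist at fixed Knudsen number [2], but their behaviour as $\varepsilon\to0$ is not described there.

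For the evolution problem, polynomial tails are well understood. Gualdani, Mischler and Mouhot [17] proved the stability of Maxwellians on the torus in $L^1_v$ spaces with any weight of order larger than $2$. Briant, Merino-Aceituno and Mouhot [7] made this theory uniform in the Knudsen number, and bounded domains are treated in [6]. On the torus, therefore, barely more than finite energy is enough for the incompressible hydrodynamic limit.

To our knowledge, no corresponding result was known for the steady hydrodynamic limit or for nonlinear Knudsen layers.

### 1.3. Our contributions and strategy

We solve the problem for (1.1)–(1.4) and show that a finite energy flux is not enough. The classical picture holds exactly when $k>7-\gamma$. For $6<k\le7-\gamma$, an arbitrarily small fixed tail makes the temperature tend to infinity as $\varepsilon\to0$. We find the exact rate and the limit profile. In particular, a temperature inversion occurs in a strongly collisional gas without any external force.

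The mechanism is heating by fast particles, as in thick-target models of solar flares [9]. At a depth of $m$ mean free paths, the surviving particles have speed at least of order $m^{1/(1-\gamma)}$. They carry inwards an energy flux of order $\delta m^{-(k-6)/(1-\gamma)}$. Conduction must return this flux to the wall, and the resulting temperature gradient is integrable only if $k>7-\gamma$.

The solutions are not close to any fixed Maxwellian, so we linearize around a local Maxwellian of unbounded temperature. As in [17, 7], we treat large velocities by the dominance of the loss term in polynomial weights, and use the Gaussian Hilbert space theory only for the thermal part. Here the first step is carried out with barriers that depend on both depth and speed. The second is a rescaling argument based on a Liouville theorem, in the manner of [26]. The fast particles converge to a linear cascade equation, whose energy flux gives the temperature gradient. Existence and positivity follow by continuation in the Knudsen number.

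### 1.4. Organization of the article

Section 2 fixes the notations and states the theorems. Section 3 contains the estimates on $Q$ and the study of the two linear limit problems. Section 4 proves the uniform estimates and computes the temperature gradient. Section 5 constructs the solutions and derives their asymptotics.

## 2. Main results

### 2.1. Notations

**Exponents.** We write $[v]=\max(1,|v|)$ and
$$\alpha=1-\gamma\in(0,4),\qquad a=\frac{k-6}{\alpha},\qquad \beta=\frac{1-a}{2-a-\gamma/2}\quad(\text{if }a<1).$$
Thus $a\le1$ if and only if $k\le7-\gamma$. Unless stated otherwise, constants depend only on $\gamma$, $b$, $k$ and $\phi$. The symbol $\rightharpoonup$ denotes weak-$*$ convergence in $L^\infty$. Pointwise statements are understood for $v_1\ne0$.

**Solutions.** A *solution* is a function $F$ with $0\le F\le A[v]^{-k}$ for some $A$, Lipschitz in $x$ for each $v$, that satisfies (1.1) and (1.3). We also require the two symmetries of the problem, $(x,v_1)\mapsto(1-x,-v_1)$ and $(v_2,v_3)\mapsto-(v_2,v_3)$. The conservation laws then give
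$$\int v_1F\,dv=\int v_1|v|^2F\,dv=0,\qquad p:=\int v_1^2F\,dv\ \text{ is constant}. \tag{2.1}$$
In particular the mean velocity and the heat flux vanish. The density, temperature and local Maxwellian are
$$\rho=\int F\,dv,\qquad T=\frac1{3\rho}\int|v|^2F\,dv,\qquad M_{\rho,T}=\rho T^{-3/2}\mu(v/\sqrt T).$$

We call $F$ *$\delta_0$-admissible* if, for all $x\in[0,1]$,
$$\rho>0,\qquad T\ge\tfrac12,\qquad |F-M_{\rho,T}|\le\delta_0\,\rho T^{-3/2}[v/\sqrt T]^{-6}.$$
No upper bound on $T$ is imposed.

### 2.2. Results in the slab

**Theorem 2.1.** *Assume (1.2) and (1.4). There exist $\delta_0,\delta_1,C>0$ such that, for all $0<\delta\le\delta_1$ and all $\varepsilon>0$:*

1. *problem (1.1), (1.3) has a $\delta_0$-admissible solution;*
2. *every $\delta_0$-admissible solution satisfies*
$$|p-1|\le C\delta,\qquad T\ge1-C\delta,\qquad |F-M_{\rho,T}|\le C\delta\,\rho T^{-3/2}[v/\sqrt T]^{-k}.$$

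The next theorem gives the hydrodynamic limit of all these solutions.

**Theorem 2.2.** *Fix $0<\delta\le\delta_1$ and let $(F_\varepsilon)$ be any family of $\delta_0$-admissible solutions. As $\varepsilon\to0$, locally uniformly in $x\in(0,1)$,*
$$\rho_\varepsilon^{-1}\|F_\varepsilon-M_{\rho_\varepsilon,T_\varepsilon}\|_{L^1_v}\to0,\qquad \rho_\varepsilon T_\varepsilon/p_\varepsilon\to1,$$
*and the following holds.*

1. *If $k>7-\gamma$, then $|T_\varepsilon-1|\le C\delta$ and $T_\varepsilon(x)-T_\varepsilon(1/2)=O(\varepsilon^{a-1})$.*
2. *If $k=7-\gamma$, then*
$$T_\varepsilon(x)\sim\Big(\frac{c_*\delta}{p_\varepsilon}|\log\varepsilon|\Big)^{2/(2-\gamma)}.$$
3. *If $6<k<7-\gamma$, then*
$$T_\varepsilon(x)\sim\big(\delta p_\varepsilon^{-a}\big)^{\beta/(1-a)}\,\varepsilon^{-\beta}\,\Theta(x).$$

*The constant $c_*>0$ and the profile $\Theta$ depend only on $\gamma$, $b$ and $k$. The profile is continuous on $[0,1]$, symmetric about $1/2$, zero at the walls and strictly increasing on $[0,1/2]$.*

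**Remark 2.3.**

1. In case 3 the heat flux is zero while the temperature is non-constant at leading order. Fourier's law therefore fails, although the gas is in local equilibrium.
2. Any solution with $\sup[v]^6|F-\mu|$ small is admissible. For $k\le7-\gamma$ and small $\varepsilon$ there is thus no such solution. A perturbation theory around $\mu$ that is uniform in $\varepsilon$ is impossible in that range.
3. By (2.1), the solutions also describe a closed vessel whose walls re-emit every particle with a law proportional to $F_{in}$.
4. At the formal Coulomb value $\gamma=-3$ the threshold is $k=10$, that is, kappa index $4$. The simulations of [19] find this index as the limit for sustaining a corona without extra heating. Our theorems do not cover the Landau equation or gravity.
5. We do not claim uniqueness, and the constants $\delta_0$, $\delta_1$ are not constructive.

### 2.3. Results in the half-space

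**Theorem 2.4.** *For $0<\delta\le\delta_1$, the Milne problem*
$$v_1\partial_yF=Q(F,F)\ \text{ for }y>0,\qquad F(0,v)=F_{in}(v)\ \text{ for }v_1>0$$
*has a non-negative solution satisfying (2.1), with $[v]^kF$ bounded on bounded sets of $y$. As $y\to\infty$ it satisfies $\rho^{-1}\|F-M_{\rho,T}\|_{L^1_v}\to0$ and $\rho T\to p$. Moreover, for some $c>0$ and $T_\infty>0$,*
$$\begin{cases}T_\infty-T(y)\sim c\,y^{1-a}&\text{if }k>7-\gamma,\\ T(y)\sim c\,(\log y)^{2/(2-\gamma)}&\text{if }k=7-\gamma,\\ T(y)\sim c\,y^{\beta}&\text{if }6<k<7-\gamma.\end{cases}$$

## 3. The collision operator and two linear problems

From now on we set
$$r=\min(a,1/5),\qquad k_0=6-r\alpha,\qquad N=k+\alpha,\qquad \|g\|=\sup_v\,[v]^5|g(v)|.$$
Note that $\max(5,5+\gamma)<k_0<6<k<N$ and $k_0+\alpha(a+r)=k$.

### 3.1. Estimates at large velocities

We use Carleman's representation [10], with $v'=v+u$ and $v_*'=v+z$:
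$$Q^+(f,g)(v)=4\int_{\mathbb R^3}\frac{g(v+z)}{|z|}\int_{u\perp z}\frac{b\,f(v+u)}{(|u|^2+|z|^2)^{\alpha/2}}\,du\,dz,\qquad \cos^2\frac\vartheta2=\frac{|z|^2}{|u|^2+|z|^2}. \tag{3.1}$$
Let $Q_>(f,g)$ be the part of this integral where $|v'|\ge|v_*'|$. Since $b$ is even, $Q^+(f,g)=Q_>(f,g)+Q_>(g,f)$.

A *weight* is a positive function $W(v)=\omega([v])$ such that $t^{k_0}\omega(t)$ is non-increasing and $t^{N+1}\omega(t)$ is non-decreasing on $[1,\infty)$. Sums of weights are weights. The following lemma is a version, uniform over all weights, of estimates of the type used in [17].

**Lemma 3.1.** *Let $W$ be a weight and let $0\le f\le A[\cdot]^{-5}$.*

1. *We have $Q_>(W,[\cdot]^{-4})\le C[v]^\gamma W$ and $\nu_{[\cdot]^{-4}}\le C[v]^\gamma$.*
2. *As $|v|\to\infty$, with $o(1)$ independent of $W$, $f$ and $A$,*
$$2Q_>(W,f)\le\Big(q\int f+A\,o(1)\Big)|v|^\gamma W,\qquad \nu_f=\Big(\int f+A\,o(1)\Big)|v|^\gamma,$$
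*where $q=2\int_{\mathbb S^2}b\cos^{k_0+\alpha-4}(\vartheta/2)\,d\sigma<1$.*

*Proof of Lemma 3.1.* The statements on $\nu$ are elementary. Since $b$ is even, $2\int b\cos^2(\vartheta/2)\,d\sigma=1$. As $k_0+\alpha-4>2$, this gives $q<1$.

If $|v'|\ge|v_*'|$ then $|v'|\ge|v|/\sqrt2$, so that $W(v')\le CW(v)\min\{1,([v]/[v'])^5\}$. In (3.1) we bound $(|u|^2+|z|^2)^{-\alpha/2}$ by $|u|^{-\alpha/2}|z|^{-\alpha/2}$. Since $\alpha<4$, the inner integral is at most $CW(v)[v]^{2-\alpha/2}|z|^{-\alpha/2}$, and
$$\int[v+z]^{-4}|z|^{-1-\alpha/2}dz\le C[v]^{-1-\alpha/2}.$$
This proves point 1.

By point 1, the region $|v_*'|>R$ contributes at most $CAR^{-1}|v|^\gamma W$ in point 2. In the region $|v_*'|\le R$, put $u=|z|\tilde u$. As $|v|\to\infty$ we have $|z|\sim|v|$ and $|v'|\sim|v|(1+|\tilde u|^2)^{1/2}$, uniformly. Hence $W(v')\le(1+o(1))W(v)(1+|\tilde u|^2)^{-k_0/2}$. Finally, $d\sigma=4(1+|\tilde u|^2)^{-2}d\tilde u$ gives
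$$8\int_{\mathbb R^2}b\,(1+|\tilde u|^2)^{-(k_0+\alpha)/2}\,d\tilde u=q. \tag{3.2}$$
We conclude by letting $R\to\infty$. ∎

### 3.2. Compactness of the gain term

The next lemma is a form of the compactness discovered by Lions [20].

**Lemma 3.2.** *Suppose that $\|f_n\|$ and $\|g_n\|$ are bounded, $f_n\rightharpoonup f$ and $g_n\rightharpoonup g$. Then $Q^+(f_n,g_n)\to Q^+(f,g)$ and $\nu_{f_n}\to\nu_f$ locally uniformly, and all these functions are continuous.*

*Proof of Lemma 3.2.* The claim for $\nu$ is clear. Let $v$ stay in a compact set. Very small and very large values of $|v-v_*|$ contribute uniformly little to $Q^+$, because $[v']^{-5}[v_*']^{-5}\le C[v_*]^{-5}$.

On the remaining region, approximate $b\,(|u|^2+|z|^2)^{-\alpha/2}$ uniformly by finite sums of products $\psi_1(|u|)\psi_2(|z|)$ of continuous, compactly supported functions. In polar coordinates, each product contributes $4\int_{\mathbb S^2}g^\sharp\,\mathcal Rf^\sharp$. Here $f^\sharp(\omega)=\int_0^\infty f(v+t\omega)\psi_1(t)\,t\,dt$, the function $g^\sharp$ is defined likewise, and $\mathcal R$ is integration over the great circle orthogonal to $\omega$.

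The operator $\mathcal R$ multiplies spherical harmonics of degree $l$ by $2\pi P_l(0)$, which tends to $0$. It is therefore a norm limit on $L^2(\mathbb S^2)$ of its finite-rank truncations. So $Q^+(f,g)$ is uniformly approximated by finite sums of products $(f*\psi)(g*\tilde\psi)$ with $\psi,\tilde\psi\in L^1$. For such products the claim is clear. ∎

We combine this lemma with the following observation. If $f_n$ and $v_1\partial_xf_n$ are locally bounded, the maps $x\mapsto f_n(x,\cdot)$ are weakly equicontinuous. Along a subsequence,
$$f_n(x_n,\cdot)\rightharpoonup f(x,\cdot)\quad\text{whenever }x_n\to x. \tag{3.3}$$
In particular, boundary values pass to the limit. If $\|f_n\|$ is locally bounded, the convergences of Lemma 3.2 are then locally uniform in $(x,v)$.

### 3.3. A Liouville theorem for thermal particles

Let
$$\mathcal Lu=2Q^+(\mu,u)-\mu\nu_u-\nu_\mu u,\qquad \langle f,g\rangle=\int\frac{fg}{\mu}\,dw,\qquad \chi(w)=\frac{|w|^2-5}2.$$
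The operator $\mathcal L$ is symmetric, and its kernel is spanned by $\mu$, $w_i\mu$ and $\chi\mu$. If $\Pi$ is the orthogonal projection on this kernel, then by [22]
$$-\langle\mathcal Lu,u\rangle\ge c\,\big\langle[w]^\gamma(u-\Pi u),u-\Pi u\big\rangle. \tag{3.4}$$
The heat conductivity $\kappa=\langle w_1\chi\mu,(-\mathcal L)^{-1}(w_1\chi\mu)\rangle$ is therefore finite and positive.

**Proposition 3.3.** *Let $I$ be a closed interval, possibly unbounded or reduced to a point, and let $t$ be bounded and continuous on $I$. Let $u(s,w)$ be even in $(w_2,w_3)$, with $|u|\le C[w]^{-N}$ and*
$$w_1\partial_su=\mathcal Lu-t(s)\,w_1\chi\mu,\qquad \int w_1u=\int w_1^2u=\int w_1^2e^{-|w|^2/2}u=0\quad\text{on }I. \tag{3.5}$$
*Then $j=\frac12\int w_1|w|^2u\,dw$ is constant, and:*

1. *if $j=0$ and the incoming values of $u$ at the finite endpoints of $I$ are those of one function $n\in\mathrm{Span}(\mu,\chi\mu)$, then $u=0$;*
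2. *if $I=\mathbb R$, then $t$ is constant and $j=-\kappa t$.*

*Proof of Proposition 3.3.* Conservation of energy shows that $j$ is constant. The three constraints in (3.5) are linearly independent on $\mathrm{Span}(\mu,w_1\mu,\chi\mu)$, because $\int w_1^2\chi\mu=0$ and $\int w_1^2e^{-|w|^2/2}\chi\mu\neq0$. This proves point 1 when $I$ is a point, so we exclude that case.

**Step 1: Gaussian decay.** Under the assumptions of either point, Duhamel's formula shows that $\bar u=\sup_s|u|$ satisfies
$$\nu_\mu\bar u\le2Q^+(\mu,\bar u)+C[w]^\gamma\mu^{3/4}.$$
We have $\mu(w')\mu^{3/4}(w_*')=\mu^{3/4}(w)\mu^{3/4}(w_*)\mu^{1/4}(w')$. By dominated convergence, $Q^+(\mu,\mu^{3/4})=o(|w|^\gamma\mu^{3/4})$. Lemma 3.1, together with $\mu\le C[\cdot]^{-N-1}$, gives $2Q^+(\mu,[\cdot]^{-N})\le q'\nu_\mu[w]^{-N}$ for some $q'<1$ and all large $w$.

For $A$ large, the number $Z=\sup[w]^N(\bar u-A\mu^{3/4})_+$ therefore satisfies $Z\le q'Z$. Hence $|u|\le A\mu^{3/4}$.

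**Step 2: the case $j=0$.** We use the energy argument of [4]. Put $\Phi(s)=\frac12\langle w_1u,u\rangle$. Since $\int w_1\chi u=0$, we have $\Phi'=\langle\mathcal Lu,u\rangle$. The constraints bound $\Pi u$ in terms of $u-\Pi u$, so (3.4) gives
$$\Phi'\le-c\,\langle[w]^\gamma u,u\rangle.$$

At a finite endpoint, $\Phi=\frac12\langle w_1(u-n),u-n\rangle$. This is non-positive at a left endpoint and non-negative at a right endpoint. Towards an infinite endpoint, the boundedness of $\Phi$ gives a sequence along which $\langle[w]^\gamma u,u\rangle\to0$. By Step 1, $\Phi\to0$ along that sequence. In all cases the non-increasing function $\Phi$ vanishes identically, and $u=0$.

**Step 3: the case $I=\mathbb R$.** Point 1 applies to $u(s+s_0)-u(s)$, so $u$ does not depend on $s$. Then $\mathcal Lu=t\,w_1\chi\mu$, so $t$ is constant and $j=\langle w_1\chi\mu,u\rangle=-\kappa t$. ∎

### 3.4. The cascade equation for fast particles

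A very fast particle sees the gas as a set of targets at rest. For $0<\Lambda\le\infty$ this leads to
$$\xi_1\partial_zh+|\xi|^\gamma h=\mathcal Sh\ \text{ on }(0,\Lambda),\qquad h=|\xi|^{-k}\ \text{ for incoming }\xi\text{ at the finite endpoints}. \tag{3.6}$$
Here $\mathcal S$ is twice the gain operator against a unit Dirac mass at the origin:
$$\mathcal Sh(\xi)=\frac8{|\xi|}\int_{u\perp\xi}\frac{b\,h(\xi+u)}{|\xi+u|^\alpha}\,du,\qquad \int\varphi\,\mathcal Sh=2\int|\xi|^\gamma h(\xi)\int_{\mathbb S^2}b\,\varphi(\xi')\,d\sigma\,d\xi,$$
with $\xi'=(\xi+|\xi|\sigma)/2$. Let
$$d_\Lambda(z)=\min(z,\Lambda-z),\qquad \bar H=|\xi|^{-k_0}\big(|\xi|^\alpha+d_\Lambda(z)\big)^{-a-r}.$$

**Proposition 3.4.** *Problem (3.6) has a unique solution $h_\Lambda$ with $h_\Lambda/\bar H$ bounded. Its energy flux $J_\Lambda(z)=\frac12\int\xi_1|\xi|^2h_\Lambda\,d\xi$ is continuous and strictly decreasing on $(0,\Lambda)$, positive on $(0,\Lambda/2)$, and bounded by $Cd_\Lambda^{-a}$. For finite $\Lambda$,*
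$$J_\Lambda(z)=-J_\Lambda(\Lambda-z)=\Lambda^{-a}J_1(z/\Lambda).$$

*Proof of Proposition 3.4.* Replace $d_\Lambda$ by $\eta d_\Lambda$ in $\bar H$, which gives an equivalent function. By (3.2), $\mathcal S\bar H\le q|\xi|^\gamma\bar H$. Also $|\xi_1\partial_z\bar H|\le(a+r)\eta|\xi|^\gamma\bar H$. For small $\eta$, Duhamel's formula is thus a contraction for the norm $\sup|h|/\bar H$.

This gives existence, uniqueness, and the expansion $h_\Lambda=\sum_ih^i$, where $h^i\ge0$ describes the particles of generation $i$. The symmetry and the scaling follow from uniqueness. The bound and the continuity of $J_\Lambda$ follow from $\int|\xi|^3\bar H\,d\xi\le Cd_\Lambda^{-a}$. It remains to prove strict monotonicity, since positivity then follows from the symmetry or from the decay at infinity.

By linearity we may split the incoming data into dyadic shells of speeds and treat one shell. Its incoming energy flux is finite. Put $\sigma_i(z)=\frac12\int|\xi|^{2+\gamma}h^i\,d\xi$. Since $\int|\xi|^2\mathcal Sh=\int|\xi|^{2+\gamma}h$, each $\sigma_i$ is integrable, and the flux of $h^0+\dots+h^i$ has derivative $-\sigma_i$. The flux $J$ of the shell therefore satisfies
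$$J(z)-J(z')=\lim_{i\to\infty}\int_z^{z'}\sigma_i,\qquad 0<z<z'<\Lambda.$$

To bound this from below we follow a tagged particle, as in fragmentation theory [5]. It enters with law proportional to $|\xi_1||\xi|^{2-k}$ on the shell and flies freely. At rate $|\xi|^\gamma$ its velocity jumps to $\xi'$, with $\sigma$ drawn from the probability $2b\cos^2(\vartheta/2)\,d\sigma$. It is killed when it leaves $(0,\Lambda)$. By Duhamel's formula, $\sigma_i\,dz$ is a fixed positive multiple of the distribution of the position of jump number $i+1$.

Each jump multiplies the mean of $|\xi|^\alpha$ by a constant $q_1<1$. From velocity $\xi$, the mean length of the whole remaining path is thus at most $|\xi|^\alpha/(1-q_1)$. With positive probability, the first jump occurs in the middle third of $(z,z')$ and makes this mean smaller than $(z'-z)/6$. By Markov's inequality, all later jumps then occur in $(z,z')$ with probability at least $1/2$. Hence $J(z)>J(z')$. ∎

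## 4. A priori estimates uniform in the Knudsen number

### 4.1. Description of the problem and notations

Let $F$ be a solution with $\rho>0$. We replace $T$ by a parameter $\theta(x)$ that is easier to differentiate, defined by
$$\int v_1^2e^{-|v|^2/(2\theta)}F\,dv=2^{-5/2}p. \tag{4.1}$$
The left-hand side increases strictly from $0$ to $p$ with $\theta$. Hence $\theta$ is well defined, and it is $C^1$ by (1.1).

We use the optical depth $m$ as the space variable, and primes denote derivatives in $m$:
$$m=\frac1\varepsilon\int_0^x\frac p\theta\,dx\in[0,L],\qquad d=\min(m,L-m).$$
We also set
$$\lambda=\theta^{\alpha/2},\qquad \tau=\lambda\theta'/\theta,\qquad \Xi=\theta^{1-\gamma/2},\qquad w=v/\sqrt\theta.$$
Here $\lambda$ is the thermal mean free path in the variable $m$. Note that $\lambda'=\alpha\tau/2$ and $\Xi'=(1-\gamma/2)\sqrt\theta\,\tau$.

We decompose
$$F/p=\theta^{-5/2}\mu(w)+G(m,v),\qquad G(m,v)=\theta^{-5/2}g(m,w).$$
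By (2.1) and (4.1),
$$\int w_1g=\int w_1^2g=\int w_1^2e^{-|w|^2/2}g=\int w_1|w|^2g=0. \tag{4.2}$$
Equation (1.1) becomes
$$v_1\partial_mG+\theta^{\gamma/2}\nu_{\mu+g}(w)\,G=\theta^{(\gamma-5)/2}\big[2Q^+(\mu,g)+Q^+(g,g)-\mu\nu_g-\tau w_1\chi\mu\big](w). \tag{4.3}$$
Differentiating (4.1) gives
$$\tau=-2\,\frac{\int w_1e^{-|w|^2/2}\,Q(\mu+g,\mu+g)\,dw}{\int w_1^2|w|^2e^{-|w|^2/2}(\mu+g)\,dw}. \tag{4.4}$$
In particular $|\tau|\le C\|g\|$ when $\|g\|$ is small.

We use two barriers, $P$ for thermal particles and $H$ for fast ones. For $0\le\eta\le1$, put
$$D=\lambda+\eta d,\qquad K=\theta^{-1/2}D^{-a},\qquad R=\sqrt\theta\,[w],$$
$$P=\theta^{-5/2}K[w]^{-N},\qquad H=R^{-k_0}(R^\alpha+\eta d)^{-a-r}.$$
Since $D\le R^\alpha+\eta d\le D[w]^\alpha$, we have
$$K(\lambda/D)^r[w]^{-k}\le\theta^{5/2}H\le K(\lambda/D)^r[w]^{-k_0},\qquad P+H\le2R^{-k}. \tag{4.5}$$
Integration in the variable $R^\alpha$ gives
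$$\int|w|^3\theta^{5/2}H\,dw\le CK. \tag{4.6}$$

The aim of this section is to prove the following two results.

**Theorem 4.1.** *There exist $\eta_0,\delta_0,\delta_*,C>0$ such that, with $\eta=\eta_0$, every $\delta_0$-admissible solution with $0<\delta\le\delta_*$ satisfies $\theta\ge1/4$ and*
$$|p-1|+|\theta(0)-1|\le C\delta,\qquad |G|\le C\delta(P+H). \tag{4.7}$$
*Moreover,*
$$|g|\le C\delta\min\big\{[w]^{-k},\,(1+d)^{-a}[w]^{-k_0}\big\},\qquad |\Xi'|\le C\delta(1+d)^{-a},\qquad \lambda\le C(1+d)^{\frac{\alpha}{1+\alpha}}. \tag{4.8}$$

**Proposition 4.2.** *Consider a sequence of such solutions, with any $\varepsilon_n>0$ and $\delta_n\in(0,\delta_*]$. Let $m_n\le L_n/2$ satisfy $m_n\to\infty$ and $L_n/m_n\to\Lambda\in[2,\infty]$. Then*
$$\frac{p_nm_n^a}{\delta_n}\,\Xi_n'(m_n)\to\frac{2-\gamma}{2\kappa}J_\Lambda(1).$$

We first work under the temporary assumptions
$$0\le\eta\le\eta_0,\qquad \theta\ge\tfrac14,\qquad \delta+|p-1|+|\theta(0)-1|\le\eta_0,\qquad \|g(m)\|\le\eta_0(\lambda/D)^a. \tag{4.9}$$
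The size of the thermal part is measured by the finite number
$$E=|p-1|+|\theta(0)-1|+\sup_m\frac{\|g(m)\|}{K(m)}.$$

### 4.2. Study of the large velocities

**Proposition 4.3.** *If $\eta_0$ is small enough, (4.9) implies*
$$|G|\le CW,\qquad W=EP+(\delta+\sqrt{\eta_0}\,E)H,$$
*with $C$ independent of $\eta_0$.*

*Proof of Proposition 4.3.* Let $Y=|G|/W$ and $Z=\sup Y$. The number $Z$ is finite, because the slab is bounded and $F\le A[v]^{-k}$. For each $m$, the function $\theta^{5/2}W$ is a weight in $w$.

**Step 1: transport of the barrier.** By (4.4) and (4.9), $|\tau|\le C\eta_0(\lambda/D)^a$ and $|D'|\le C\eta_0$. Since $R$ depends on $m$ only where $|w|<1$,
$$|v_1\partial_mH|\le C\eta_0R^\gamma H.$$
Since $r\le\min(a,1)$, we also have $|\partial_m\log P|\le C\eta_0\lambda^{-1}(\lambda/D)^r$. Using $N=k+1-\gamma$ and (4.5),
$$|v_1\partial_mP|\le C\eta_0\,\theta^{\gamma/2}[w]\,(\lambda/D)^rP\le C\eta_0R^\gamma H.$$
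Hence $|v_1\partial_mW|\le C\sqrt{\eta_0}\,R^\gamma W$.

**Step 2: maximum principle.** We have
$$|2Q^+(\mu,g)+Q^+(g,g)|\le2Q_>(|g|,\mu+|g|)+2Q_>(\mu,|g|).$$
By Lemma 3.1, the first term on the right is at most $(q+C\eta_0+o(1))Z|w|^\gamma\theta^{5/2}W$ as $|w|\to\infty$. The second term, $\mu\nu_g$ and $\tau w_1\chi\mu$ are all bounded by
$$C\|g\|[w]^{\gamma-N}\le C[w]^\gamma\theta^{5/2}W.$$
Also $\nu_{\mu+g}\ge(1-C\eta_0-o(1))|w|^\gamma$.

Fix $c=(1-q)/4$. Choose $R_0$ large and then $\eta_0$ small. Equation (4.3) and Step 1 give
$$v_1\partial_mY\le R^\gamma\big(-(1-c)Y+(q+c)Z+C\big)\qquad\text{where }|w|>R_0.$$
Where $|w|\le R_0$ we have $Y\le R_0^N$, by the definition of $E$. For incoming velocities at the walls,
$$G=\frac{\delta\phi}p+\Big(\frac\mu p-\theta(0)^{-5/2}\mu\big(v/\sqrt{\theta(0)}\big)\Big), \tag{4.10}$$
so that $Y\le C$ there. Following each characteristic from its wall, we obtain
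$$Z\le\max\Big\{C,\frac{(q+c)Z+C}{1-c}\Big\}.$$
Since $q+2c<1$, this gives $Z\le C$. ∎

### 4.3. Study of the thermal velocities

The next lemma describes the solution at the scale of the mean free path. It will be used twice.

**Lemma 4.4.** *Consider a sequence of solutions, points $m_n$ and numbers $A_n>0$. Let $\theta_n$, $\lambda_n$ be the values of $\theta$, $\lambda$ at $m_n$. Define, on intervals $I_n$ converging to $I$,*
$$u_n(s,w)=A_n^{-1}\theta_n^{5/2}G(m_n+\lambda_ns,\sqrt{\theta_n}\,w),\qquad t_n(s)=A_n^{-1}\tau(m_n+\lambda_ns).$$
*Assume that, for a fixed $C$ and uniformly for bounded $s$, the function $g=g(m_n+\lambda_ns,\cdot)$ satisfies*
$$\|g\|\to0,\qquad |g|\le A_n\big(C[w]^{-N}+o(1)[w]^{-k_0}\big).$$
*Then, along a subsequence, $u_n\to u$ in the sense of (3.3) and $t_n\to t$ locally uniformly. The pair $(u,t)$ satisfies the assumptions of Proposition 3.3.*

*If moreover $u=0$ and the incoming values of $u_n$ at the finite endpoints tend to $0$ locally uniformly, then $\|u_n(0)\|\to0$.*

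*Proof of Lemma 4.4.* Since $\lambda'=\alpha\tau/2\to0$, we have $\theta/\theta_n\to1$ for bounded $s$. Equation (4.3) takes the form $w_1\partial_su_n+\nu_nu_n=S_n$, where, locally uniformly,
$$\nu_n\to\nu_\mu,\qquad S_n-\big(2Q^+(\mu,u_n)-\mu\nu_{u_n}-t_nw_1\chi\mu\big)\to0.$$
The quadratic term disappears by Lemma 3.1, because $\|g\|\to0$.

Now (3.3), Lemma 3.2 and (4.4) give the convergence of $u_n$, and the locally uniform convergence of $t_n$ and $S_n$. The first three constraints in (4.2) pass to the limit because $k_0>5$.

If $u=0$, then $t=0$ by (4.4), and $S_n\to0$. Write Duhamel's formula for $u_n(0,w)$ over a distance $s_0$, or up to the wall if it is closer. On a bounded set of $w$ this gives $\limsup_n\sup_w|u_n(0,w)|\le Ce^{-cs_0}$, with $s_0$ arbitrary. For large $w$ we use $[w]^5|u_n(0,w)|\le C[w]^{5-k_0}$. ∎

**Proposition 4.5.** *There exist $\eta_0,C>0$ such that (4.9) implies $E\le C\delta$.*

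*Proof of Proposition 4.5.* Otherwise there are solutions satisfying (4.9) with $\eta_0=1/n$ and $E_n>n\delta_n$. If $|p_n-1|+|\theta(0)-1|\ge E_n/2$, we take $m_n=0$. If not, we take $m_n\le L_n/2$ such that $\|g(m_n)\|\ge E_nK(m_n)/4$. Passing to a subsequence, the same alternative holds for all $n$ and the intervals $I_n$ converge.

Put $A_n=E_nK(m_n)$. Since $|\lambda'|+|D'|\le C/n$ and $D\ge\lambda$, we have $K/K(m_n)\to1$ for bounded $s$. By Proposition 4.3 and (4.5), Lemma 4.4 applies.

By Proposition 4.3 and (4.6),
$$\int_{|w|\ge R_1}|w|^3|u_n(0,w)|\,dw\le CR_1^{6-N}+o(1).$$
The last constraint in (4.2) therefore passes to the limit as well, and $j=0$.

If $I$ has a finite endpoint, then $\theta_n\to1$ and $K(m_n)\to1$. Let $\pi_0$ and $\vartheta_0$ be subsequential limits of $(p_n-1)/E_n$ and $(\theta(0)-1)/E_n$. By (4.10), the incoming values of $u_n$ converge locally uniformly to $-(\pi_0+\vartheta_0\chi)\mu$.

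Proposition 3.3 gives $u=0$, and also $\pi_0=\vartheta_0=0$ when $I\ne\mathbb R$. This excludes the first alternative. Lemma 4.4 then gives $\|u_n(0)\|\to0$, which excludes the second. ∎

### 4.4. Proof of Theorem 4.1

Fix $\eta_0$ as in Propositions 4.3 and 4.5. For a $\delta_0$-admissible solution, (4.1) gives $\theta/T=1+O(\delta_0)$ and $p/(\rho T)=1+O(\delta_0)$. Hence $\|g\|\le C\delta_0$.

At $x=0$, integrate the admissibility inequality against $1$ and $|v|^2$ over $v_1>0$. This gives $|p-1|+|\theta(0)-1|\le C(\delta_0+\delta)$. For small $\delta_0$ and $\delta_*$, assumption (4.9) therefore holds with $\eta=0$.

Whenever (4.9) holds, Proposition 4.5 gives
$$\|g\|\le C\delta K\le C\delta(\lambda/D)^a\le\tfrac12\eta_0(\lambda/D)^a,$$
provided $\delta_*$ is small. The quantity $\sup_m\|g\|(D/\lambda)^a$ is continuous in $\eta$. So (4.9) holds for all $\eta\in[0,\eta_0]$, and (4.7) follows from Propositions 4.3 and 4.5.

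Since $D\ge c(1+d)$, the first two bounds in (4.8) follow from (4.5) and $|\tau|\le C\delta K$. Then $\Xi\le C(1+d)$, and the last bound follows from $\lambda=\Xi^{\alpha/(1+\alpha)}$. ∎

### 4.5. Proof of Proposition 4.2

**Step 1: the fast particles.** Put $V_n=m_n^{1/\alpha}$ and
$$h_n(z,\xi)=p_n\delta_n^{-1}V_n^k\,G(m_nz,V_n\xi).$$
By (4.8), $\lambda/m_n\le Cm_n^{-1/(1+\alpha)}$ for bounded $z$. In particular $V_n^2/\theta=(m_n/\lambda)^{2/\alpha}$ grows at least like a positive power of $m_n$. By (4.5) and (4.7),
$$|h_n|\le C\min(V_n^k,|\xi|^{-k}),\qquad |h_n|\le C\bar H+C\frac{\lambda}{m_n}|\xi|^{-N}, \tag{4.11}$$
where $\bar H$ is taken on $(0,L_n/m_n)$.

Let $\mathfrak M_n$ be the centred Gaussian probability density of variance $\theta/V_n^2$. Equation (4.3) reads
$$\xi_1\partial_zh_n+\nu_nh_n=2Q^+(\mathfrak M_n,h_n)+e_n.$$
Let $z$ be bounded and let $\xi$ stay in a compact subset of $\mathbb R^3\setminus\{0\}$. Lemma 3.1 shows that $\nu_n$, $e_n$ and the gain term are bounded, and that
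$$\big|\nu_n-|\xi|^\gamma\big|+|e_n|\le C\|g(m_nz)\|+o(1).$$
Indeed, the term $Q^+(g,g)$ carries a factor $\|g\|$. The last two terms of (4.3) contribute at most $C\delta_nR^\gamma P$, and $V_n^kP\le(\lambda/m_n)|\xi|^{-N}$. By (4.8), $\|g(m_nz)\|\to0$ for $0<z<\Lambda$.

Extract a limit $h$ in the sense of (3.3), locally in $\xi\neq0$. Let $\varphi$ be continuous, compactly supported and zero on $|\xi|\le\varrho$. Then
$$\int\varphi\,Q^+(\mathfrak M_n,h_n)=\iint h_n(\xi)\mathfrak M_n(\xi_*)|\xi-\xi_*|^\gamma\int_{\mathbb S^2}b\,\varphi(\xi')\,d\sigma\,d\xi_*\,d\xi.$$
The region $|\xi_*|\ge\varrho/4$ contributes at most $CV_n^ke^{-c\varrho^2V_n^2/\theta}$, which tends to $0$. In the remaining region only $|\xi|\ge\varrho/2$ contributes. There we pass to the limit using $|h_n|\le C|\xi|^{-k}$, and obtain $\frac12\int\varphi\,\mathcal Sh$.

By (1.4), (4.7) and (4.10), the incoming values of $h_n$ tend to $|\xi|^{-k}$. So $h$ solves (3.6) with $|h|\le C\bar H$, and $h=h_\Lambda$.

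**Step 2: the thermal particles.** Take $A_n=\delta_n/(p_n\sqrt{\theta_n}\,m_n^a)$. Since $\lambda_n/m_n\to0$, we have $I=\mathbb R$. For bounded $s$ we also have $\lambda/D\to0$, $\|g\|\to0$ and $\delta_nK\le CA_n$. By (4.5) and (4.7), Lemma 4.4 applies. Proposition 3.3 shows that the limit satisfies $j=-\kappa t$, where
$$t=\lim\frac{\tau(m_n)}{A_n}=\frac2{2-\gamma}\lim\frac{p_nm_n^a}{\delta_n}\,\Xi_n'(m_n).$$

**Step 3: the energy balance.** At $m=m_n$ we split the identity
$$\frac{p_nm_n^a}{2\delta_n}\int v_1|v|^2G\,dv=0$$
into three regions.

- The region $|v|\le R_1\sqrt{\theta_n}$ contributes $\frac12\int_{|w|\le R_1}w_1|w|^2u_n(0,w)\,dw$.
- The region $|v|\ge\varrho V_n$ contributes $\frac12\int_{|\xi|\ge\varrho}\xi_1|\xi|^2h_n(1,\xi)\,d\xi$.
- By (4.7), the region in between contributes at most $C(R_1^{6-N}+\varrho^{r\alpha})$ in absolute value.

Let $n\to\infty$, using (4.11), and then let $R_1\to\infty$ and $\varrho\to0$. We obtain $j+J_\Lambda(1)=0$, that is, $t=J_\Lambda(1)/\kappa$. The limit does not depend on the subsequence, which concludes the proof. ∎

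## 5. Existence and asymptotics: proof of Theorems 2.1, 2.2 and 2.4

By (4.8) and $k_0>5$, every solution covered by Theorem 4.1 satisfies
$$\Big|\frac T\theta-1\Big|+\Big|\frac{\rho T}p-1\Big|+\frac{\|F-M_{\rho,T}\|_{L^1_v}}{\rho}\le C\delta(1+d)^{-a}. \tag{5.1}$$

### 5.1. Proof of Theorem 2.1

**Step 1: the uniform bounds.** Only the lower bound on $T$ remains to be proved. We know that $J_\Lambda(1)>0$ for $\Lambda>2$ and that $J_2(1)=0$. Arguing by contradiction with Proposition 4.2, we find $c>0$, $m_*$ and $L_*\ge8m_*$, independent of $\delta\le\delta_*$ and of $\varepsilon$, such that for $L\ge L_*$
$$\Xi'\ge c\delta m^{-a}\ \text{ on }[m_*,L/4],\qquad \Xi'\ge-\tfrac c2\delta m^{-a}\ \text{ on }[L/4,L/2].$$
The gain on $[L/8,L/4]$ exceeds the possible loss on $[L/4,L/2]$. Hence $\Xi\ge\Xi(m_*)$ on $[m_*,L/2]$. For $m\le m_*$, or for $L\le L_*$, we use (4.7) and (4.8). In all cases $\Xi\ge1-C\delta$, and point 2 follows.

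We choose $\delta_1$ so small that every $\delta_0$-admissible solution is $\delta_0/2$-admissible with $T\ge3/4$.

**Step 2: a fixed point problem.** We use the following continuation theorem [8, 21]. Let $\mathcal C$ be a non-empty closed convex subset of a Banach space, and let $\mathcal T:[0,\ell_1]\times\mathcal C\to\mathcal C$ be continuous with relatively compact range. Then the set $\{(\ell,X):X=\mathcal T(\ell,X)\}$ contains a connected subset that meets both $\ell=0$ and $\ell=\ell_1$.

Let $\ell_1=1/\varepsilon$ and let $A\ge\sup[v]^kF_{in}$ be large. Let $\mathcal C$ be the set of pairs $(\nu,U)$ of continuous functions on $[0,1]\times\mathbb R^3$, with the two symmetries, such that
$$A^{-1}[v]^\gamma\le\nu\le A[v]^\gamma,\qquad 0\le U\le A[v]^{-k}. \tag{5.2}$$
We use the norm $\sup([v]^{-1}|\nu|+|U|)$, which induces locally uniform convergence on $\mathcal C$.

Given $(\ell,\nu,U)$, let $F$ solve $v_1\partial_xF=\ell\nu(U-F)$ with (1.3). Then $0\le F\le A[v]^{-k}$. Define $\mathcal T(\ell,\nu,U)=(\tilde\nu,\tilde U)$, where $\tilde\nu$ is $\nu_F$ and $\tilde U$ is $Q^+(F,F)/\tilde\nu$, each truncated to the range (5.2). By (3.3) and Lemma 3.2, $\mathcal T$ is continuous with relatively compact range.

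Call a fixed point *good* if $\nu=\nu_F$, $\nu U=Q^+(F,F)$ and $F$ is $\delta_0$-admissible. A good fixed point with $\ell>0$ gives an admissible solution with Knudsen number $1/\ell$. For $\ell=0$ we have $F=F_{in}$, so there is a single fixed point. It is good if $\delta_1$ is small and $A$ is large.

For good fixed points, $L\le C\ell_1$, so $\theta$ is bounded by (4.8). By (4.8) and Lemma 3.1, they satisfy (5.2) with a constant independent of $A$. We fix $A$ larger than twice this constant.

**Step 3: continuation.** If a sequence of fixed points converges, the corresponding functions $F_n$ converge pointwise. The good fixed points therefore form a closed set. We show that they also form a relatively open set. Let fixed points $(\ell_n,\nu_n,U_n)$ converge to a good one $(\ell,\nu,U)$.

If $\ell>0$, the transport equation for $F_n-F$ gives
$$|F_n-F|\le\sup_x|U_n-U|+A[v]^{-k}\sup_x\Big|1-\frac{\ell\nu}{\ell_n\nu_n}\Big|.$$
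Since $k>6$, it follows that $[v]^6|F_n-F|\to0$ uniformly. By the margin obtained in Step 1, $F_n$ is admissible for large $n$.

If $\ell=0$, then $|U-\mu|\le C\delta[v]^{-k}$ by Lemma 3.1, and $|F_n-\mu|\le\max(\delta\phi,\sup_x|U_n-\mu|)$. Hence $[v]^6|F_n-\mu|\le C\delta+o(1)$, and $F_n$ is again admissible for large $n$.

It remains to check that no truncation is active. The densities $\rho_n$ converge uniformly to $\rho$, which lies in $[2/A,A/2]$. Apply point 2 of Lemma 3.1 with $W=A[v]^{-k}$ and $f=F_n$. For $|v|$ larger than some $R_1$ independent of $n$, the function $\nu_{F_n}$ satisfies (5.2) and
$$Q^+(F_n,F_n)\le2Q_>(W,F_n)\le\nu_{F_n}W.$$
For $|v|\le R_1$ we use Lemma 3.2 and the margin in the choice of $A$. Thus the fixed points are good for large $n$.

The connected set given by the continuation theorem contains the good point at $\ell=0$. It therefore consists of good points, and it reaches $\ell=1/\varepsilon$. ∎

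### 5.2. Proof of Theorem 2.2

The original variable is recovered from
$$\frac x\varepsilon=\int_0^m\frac\theta p\,dm. \tag{5.3}$$
By (4.8), $L\to\infty$ as $\varepsilon\to0$. In each case below, compact subsets of $0<x<1$ correspond to $d\ge cL$. By (5.1), the statements on local equilibrium then hold, and it is enough to study $\theta$. Put $n_\gamma=2/(2-\gamma)$, so that $\theta=\Xi^{n_\gamma}$.

**The case $a>1$.** By (4.7) and (4.8), $|\theta-1|\le C\delta$, so $m$ is comparable to $x/\varepsilon$. Integrating the bound on $\Xi'$ between $m$ and $L/2$ gives point 1.

**The case $a=1$.** Put $c_*=\frac{2-\gamma}{2\kappa}J_\infty(1)>0$. For any $a$, Proposition 4.2 with $\Lambda=\infty$ shows that for every $\zeta>0$ there are $m_\zeta$ and $\Lambda_\zeta$ such that
$$\big|p\,\delta^{-1}m^a\,\Xi'(m)-c_*\big|\le\zeta\qquad\text{for }m_\zeta\le m\le L/\Lambda_\zeta. \tag{5.4}$$
For $a=1$, (5.4) and (4.8) give $\Xi(Lz)\sim c_*\delta p^{-1}\log L$ locally uniformly in $z\in(0,1)$. They also give $\Xi\le C\log L$ everywhere. By (5.3), $x-m/L\to0$ uniformly and $\log L\sim|\log\varepsilon|$. This proves point 2.

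**The case $a<1$.** Define
$$\Psi(z)=\frac{2-\gamma}{2\kappa}\int_0^zJ_1(z')\,dz'.$$
By Proposition 3.4, $\Psi$ is continuous on $[0,1]$, symmetric, zero at the endpoints and strictly increasing on $[0,1/2]$.

Since $J_{1/z}(1)=z^aJ_1(z)$, Proposition 4.2 gives $p\delta^{-1}L^a\,\Xi'(Lz)\to\Psi'(z)$ for $0<z\le1/2$. By (4.8) the convergence is dominated by $Cz^{-a}$. Hence, with $\bar\theta=(\delta L^{1-a}/p)^{n_\gamma}$,
$$\theta(Lz)/\bar\theta\to\Psi(z)^{n_\gamma}\quad\text{uniformly on }[0,1].$$

Let $c_1=\int_0^1\Psi^{n_\gamma}$ and $X(z)=c_1^{-1}\int_0^z\Psi^{n_\gamma}$. By (5.3), $1/\varepsilon\sim c_1L\bar\theta/p$ and $x-X(m/L)\to0$ uniformly. Eliminating $L$ gives
$$\bar\theta^{\,2-a-\gamma/2}\sim\delta p^{-a}(c_1\varepsilon)^{a-1}.$$
This proves point 3, with $\Theta=c_1^{-\beta}\,\Psi^{n_\gamma}\circ X^{-1}$. ∎

### 5.3. Proof of Theorem 2.4

Consider $F_\varepsilon(\varepsilon y,v)$, where $F_\varepsilon$ is given by Theorem 2.1. By (4.8), on bounded sets of $y$ these functions are bounded by $C[v]^{-k}$ and their parameters $\theta$ are uniformly Lipschitz. By (3.3) and Lemma 3.2, a subsequence converges as $\varepsilon\to0$ to a non-negative solution of the Milne problem.

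The quantities $p$, $\rho$, $T$, $\theta$ and $m$ converge locally uniformly. The relations (2.1), (4.8) and (5.1) pass to the limit, with $d=m$. So does (5.4), in integrated form. Therefore
$$\Xi'(m)\sim\frac{c_*\delta}{p}\,m^{-a}\quad\text{as }m\to\infty,\qquad y=\int_0^m\frac\theta p\,dm.$$
In what follows $c$ denotes positive constants depending on the solution.

- If $a>1$, then $\theta$ has a limit $T_\infty>0$, with $T_\infty-\theta\sim cm^{1-a}$ and $y\sim cm$.
- If $a=1$, then $\theta\sim c(\log m)^{n_\gamma}$ and $\log y\sim\log m$.
- If $a<1$, then $\theta\sim cm^{n_\gamma(1-a)}$ and $y\sim cm^{1+n_\gamma(1-a)}$, so that $\theta\sim cy^\beta$.

By (5.1), the same asymptotics hold for $T$. ∎

## References

[1] S. W. Anderson, Coulomb collisions and coronal heating by velocity filtration, *Astrophys. J.* 437 (1994).

[2] L. Arkeryd and A. Nouri, $L^1$ solutions to the stationary Boltzmann equation in a slab, *Ann. Fac. Sci. Toulouse Math.* 9 (2000).

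[3] L. Barbieri, P. Démoulin and D. Verscharen, Gravitational filtering, magnetic-field inhomogeneity and Coulomb collisions in a kinetic model of a plasma atmosphere with stochastic heating at its base, arXiv:2610.24678.

[4] C. Bardos, R. E. Caflisch and B. Nicolaenko, The Milne and Kramers problems for the Boltzmann equation of a hard sphere gas, *Comm. Pure Appl. Math.* 39 (1986).

[5] J. Bertoin, *Random Fragmentation and Coagulation Processes*, Cambridge University Press, 2006.

[6] M. Briant and Y. Guo, Asymptotic stability of the Boltzmann equation with Maxwell boundary conditions, *J. Differential Equations* 261 (2016).

[7] M. Briant, S. Merino-Aceituno and C. Mouhot, From Boltzmann to incompressible Navier–Stokes in Sobolev spaces with polynomial weight, *Anal. Appl.* 17 (2019).

[8] F. E. Browder, On continuity of fixed points under deformations of continuous mappings, *Summa Brasil. Math.* 4 (1960).

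[9] J. C. Brown, The temperature structure of chromospheric flares heated by non-thermal electrons, *Solar Phys.* 31 (1973).

[10] T. Carleman, *Problèmes mathématiques dans la théorie cinétique des gaz*, Almqvist & Wiksell, 1957.

[11] H. Chen, J.-l. Chen and R. Duan, Half-space problem on the Boltzmann equation with zero Mach number at infinity, arXiv:2605.12914.

[12] F. Coron, F. Golse and C. Sulem, A classification of well-posed kinetic layer problems, *Comm. Pure Appl. Math.* 41 (1988).

[13] R. Esposito, Y. Guo, C. Kim and R. Marra, Stationary solutions to the Boltzmann equation in the hydrodynamic limit, *Ann. PDE* 4 (2018).

[14] R. Esposito, J. L. Lebowitz and R. Marra, Hydrodynamic limit of the stationary Boltzmann equation in a slab, *Comm. Math. Phys.* 160 (1994).

[15] F. Golse, Analysis of the boundary layer equation in the kinetic theory of gases, *Bull. Inst. Math. Acad. Sin.* 3 (2008).

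[16] F. Golse and F. Poupaud, Stationary solutions of the linearized Boltzmann equation in a half-space, *Math. Methods Appl. Sci.* 11 (1989).

[17] M. P. Gualdani, S. Mischler and C. Mouhot, Factorization of non-symmetric operators and exponential $H$-theorem, *Mém. Soc. Math. Fr.* 153 (2017).

[18] N. Jiang, Y.-L. Luo, Y. Wu and T. Yang, Knudsen boundary layer equations with incoming boundary condition: full range of cutoff collision kernels and Mach numbers of the far field, arXiv:2501.04035.

[19] S. Landi and F. G. E. Pantellini, On the temperature profile and heat flux in the solar corona: kinetic simulations, *Astron. Astrophys.* 372 (2001).

[20] P.-L. Lions, Compactness in Boltzmann's equation via Fourier integral operators and applications I, *J. Math. Kyoto Univ.* 34 (1994).

[21] J. Mawhin, Leray–Schauder degree: a half century of extensions and applications, *Topol. Methods Nonlinear Anal.* 14 (1999).

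[22] C. Mouhot, Explicit coercivity estimates for the linearized Boltzmann and Landau operators, *Comm. Partial Differential Equations* 31 (2006).

[24] J. D. Scudder, On the causes of temperature change in inhomogeneous low-density astrophysical plasmas, *Astrophys. J.* 398 (1992).

[25] E. C. Shoub, Invalidity of local thermodynamic equilibrium for electrons in the solar transition region I, *Astrophys. J.* 266 (1983).

[26] L. Simon, Schauder estimates by scaling, *Calc. Var. Partial Differential Equations* 5 (1997).

[27] S. Ukai, T. Yang and S.-H. Yu, Nonlinear boundary layers of the Boltzmann equation I: Existence, *Comm. Math. Phys.* 236 (2003).
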